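\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand\OO{{\mathcal O}}
\newcommand\HH{{\mathcal H}}
\newcommand\KK{{\mathcal K}}
\newcommand\XX{{\mathcal X}}
\newcommand\aaa{\mathfrak a}
\newcommand\oo{\mathfrak o}
\newcommand\pp{\mathfrak p}
\newcommand\qq{\mathfrak q}
\newcommand\vv{\mathfrak v}
\newcommand\bs{\mathbf s}
\newcommand\eps{\varepsilon}
\newcommand\ord{\operatorname{ord}}
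\newcommand\ac{\operatorname{ac}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Ent{\operatorname{Ent}}

\begin{document}

\title{Ergodic decomposition of the action of $G(K)$ on $X(\A_K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagarias and Neshveyev proved that $K^*$ acts ergodically on the adeles of a global field $K$. For a number field $K$ we determine the ergodic decomposition of the action of $G(K)$ on $X(\A_K)$, where $G$ is any connected linear algebraic group and $X$ is any smooth $G$-variety. The answer depends on a comparison between an entropy, accumulated over the primes, and the rank of a group of characters. When the entropy is larger for every quotient of $G$, all invariant functions come from local invariants and abelian reciprocity laws. In general this is true for a canonical normal subgroup, and the quotient by this subgroup acts dissipatively.
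\end{abstract}


\maketitle

\section*{Introduction}

Connes' approach to the zeros of $L$-functions~\cite{Con} is built on the quotient $\A_K/K^*$. This space carries no nonconstant measurable functions. For $K=\Q$ this came out of the study of the Bost-Connes system~\cite{BC,N1}, and for all global fields it is a theorem of Lagarias and Neshveyev~\cite{LN}. Neshveyev~\cite{N2} proved the same for the action of $\mathrm{GL}_2(\Q)$ on $\mathrm{Mat}_2(\A_\Q)$, and Abouamal~\cite{Ab} studied the corresponding problem for $\mathrm{GSp}_4$. Behind these results there is a general question: if an algebraic group $G$ acts on a variety $X$, what are the measurable functions on $X(\A_K)/G(K)$? We answer it for all connected linear groups and all smooth varieties over number fields.

In the cases just mentioned the group has a dense orbit. Without a dense orbit a new phenomenon appears. For example, let $L$ be a number field, and let $L^*$ act on $\A_L\times\A_\Q$ by
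$$
t(x,y)=(tx,N_{L/\Q}(t)^{-1}y).
$$
Is every invariant measurable function a function of $N_{L/\Q}(x)y$? We will see that this is true if $L=\Q$ or $L$ is a non-Galois cubic field, and false if $L$ is quadratic. The reason is that
$$
(3^3/2^2)^{1/2}<e<2\,(4^4/3^3)^{1/6}<4.
$$
Inequalities of this kind decide the question in general, and the transcendence of $e$ excludes the delicate borderline cases.

Related thresholds are known in the theory of divisors, starting with the theorem of Maier and Tenenbaum~\cite{MT}, and for random permutations~\cite{BFJL}. Our proof of dissipativity uses flags of subspaces in a way taken from Ford, Green and Koukoulopoulos~\cite{FGK}. From~\cite{LN} we take the use of the asymptotic range and of Hecke characters, and from~\cite{N2} the use of adelic mixing. Controlling tail events by mutual information is familiar from the theory of random walks~\cite{KV}.

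\section{Main results}\label{s1}

Let $K$ be a number field with adele ring $\A$. For a finite place $v$ denote by $\OO_v$, $\pp_v$ and $k_v$ the valuation ring of $K_v$, its maximal ideal and its residue field. Put $q_v=|k_v|$ and $\ell_v=\log q_v$. The density of a set of places is the limit of $(\log\log z)^{-1}\sum q_v^{-1}$, the sum being over its elements with $q_v\le z$. Implied constants never depend on $v$.

Let $G$ be a connected linear algebraic $K$-group acting on a smooth geometrically integral $K$-variety $X$ with $X(\A)\ne\emptyset$. By a \emph{normal subgroup} of $G$ we always mean a connected closed normal $K$-subgroup. There are countably many of them. Denote by $r(G)$ the rank of the group $X^*(G)$ of characters of $G$ defined over $K$.

Fix smooth integral models outside a finite set $S$ of places, which we enlarge whenever necessary. Put $G_v=G(K_v)$ and $U_v=G(\OO_v)$. Let $\mu_v$ be the probability measure on $X(\OO_v)$ that is uniform modulo every power of $\pp_v$. The products of Lebesgue measure classes at finitely many places with the measures $\mu_v$ at the other places define a $G(\A)$-invariant measure class on $X(\A)$. For a vector space it is the class of Haar measure. Put
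$$
(\Omega,\mu):=\prod_{v\notin S}(X(\OO_v),\mu_v).
$$

The $G_v$-orbits in $X(K_v)$ are locally closed, so they form a standard Borel space and admit a Borel section. Let $\mu_{v,x}$ be the conditional measure of $\mu_v$ on the orbit of $x$, and let $G_{v,x}$ be the stabilizer of $x$. For a normal subgroup $N$ the group $U_vN_v$ is open in $G_v$, and we put
$$
\pi_{v,N}(x):=\frac{\mu_{v,x}(U_vN_vx)}{[G_{v,x}:G_{v,x}\cap U_vN_v]}\in[0,1].
$$
Informally, this is the probability that a random element of $G_v$ keeping $x$ integral is itself integral modulo $N$. We will show that the limit
\begin{equation}\label{eh}
h(N):=\lim_{z\to\infty}\frac1{\log\log z}\sum_{v\notin S,\ q_v\le z}\log\frac1{\pi_{v,N}(x_v)}\in[0,\infty]
\end{equation}
exists and has the same value for almost all $x\in\Omega$. We call it the \emph{entropy} modulo $N$. It does not depend on $S$ or on the models, and it is given by the finite formula~\eqref{ehformula} below.

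There is an obvious source of invariant functions. Let $\chi=\prod_v\chi_v$ be an automorphic character, that is, a unitary character of $G(\A)$ trivial on $G(K)$. An \emph{Euler product} with character $\chi$ is a function $\prod_vf_v(x_v)$, where the $f_v$ are Borel functions on $X(K_v)$ such that
$$
|f_v|\le1,\qquad f_v(gx)=\chi_v(g)f_v(x),\qquad \sum_{v\notin S}\mu_v\{f_v\ne1\}<\infty.
$$
It is defined almost everywhere and is $G(K)$-invariant.

\begin{theorem}\label{t1}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $h(N)>r(G/N)$ for every normal subgroup $N\ne G$;
\item[(ii)] there is $m\ge1$ such that $L^\infty(X(\A))^{G(K)}$ is the weak$^*$ closed span of the Euler products whose characters satisfy $\chi^m=1$.
\end{enumerate}
\end{theorem}

Call a nonsingular action of a countable group \emph{dissipative} if the space is covered, up to a null set, by countably many Borel sets $A$ such that almost every point of $A$ is mapped into $A$ by only finitely many group elements. The orbits of such an action, outside a null set, are separated by countably many invariant Borel sets, so they are its ergodic components. For a normal subgroup $M$ put $Y_M:=\prod_vM_v\backslash X(K_v)$, with the measure class coming from $X(\A)$. By Kolmogorov's zero-one law this is the space of ergodic components of $M(\A)$.

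\begin{theorem}\label{t2}
The function $N\mapsto h(N)-r(G/N)$ attains its minimum, and among the normal subgroups where it does so there is a smallest one, $M$. The action of $M$ on $X$ satisfies the conditions of Theorem~\ref{t1}, and the action of $G(K)/M(K)$ on $Y_M$ is dissipative.
\end{theorem}

This gives the ergodic decomposition in all cases. The ergodic components of $M(K)$ are the joint level sets of Euler products for $M$. The space of these components maps equivariantly to $Y_M$, so $G(K)/M(K)$ acts on it dissipatively, and its orbits are the ergodic components of $G(K)$.

Here are three consequences, proved in Section~\ref{s7}.

\begin{corollary}\label{c1}
If $G$ is simply connected and almost $K$-simple, then either $G(K)$ acts on $X(\A)$ dissipatively, or it has the same invariant measurable sets as $G(\A)$, modulo null sets.
\end{corollary}

\begin{corollary}\label{c2}
Assume that $X$ has a dense orbit $G/G_0$, where $G_0$ is a connected $K$-subgroup, and that $X$ is proper or has a fixed point. Then the conditions of Theorem~\ref{t1} hold.
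\end{corollary}

This applies in particular to every prehomogeneous vector space with connected generic stabilizer.

\begin{corollary}\label{c3}
Let $L/K$ be a finite extension, $\mathcal G$ the Galois group of its normal closure, and $k(\sigma)$ the number of $K$-embeddings of $L$ fixed by $\sigma\in\mathcal G$. Let $L^*$ act on $\A_L\times\A_K$ by $t(x,y)=(tx,N_{L/K}(t)^{-1}y)$. Then every invariant measurable function is a function of $N_{L/K}(x)y$ if and only if
$$
\prod_{\sigma\in\mathcal G}\frac{(k(\sigma)+1)^{k(\sigma)+1}}{k(\sigma)^{k(\sigma)}}>e^{|\mathcal G|}.
$$
\end{corollary}

Section~\ref{s2} contains the local estimates, and Section~\ref{s3} the facts we need about asymptotic ranges. The implication (i)$\Rightarrow$(ii) is proved in Sections~\ref{s4} and~\ref{s5}. In Section~\ref{s6} we prove dissipativity and finish the proofs of both theorems.

\section{Local entropy}\label{s2}

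We use standard facts on algebraic groups~\cite{PR} freely. In particular, for almost all $v$, the group $U_vN_v$ is the preimage of $(G/N)(\OO_v)$ by Lang's theorem, and a point is integral if its image under a given homomorphism with finite kernel is integral.

For every nonzero rational function $f$ on $X$ there is $C$ such that, for almost all $v$,
\begin{equation}\label{eord}
\mu_v\{|\ord f|>Cj\}\le Cq_v^{-j-1}\qquad(j=0,1,2,\dots).
\end{equation}
For polynomials on affine space this follows by factoring in one variable and using induction on the number of variables. The general case reduces to this one by \'etale coordinates.

We need estimates for $v$-adic integrals that are uniform in $v$, and we obtain them as in Denef and Loeser~\cite{DL}. The Denef-Pas language has sorts for $K_v$, $k_v$ and $\Z$, related by $\ord$ and by the angular component $\ac(t)=t\varpi^{-\ord t}\bmod\pp_v$, where $\varpi$ is a uniformizer. We allow constants from $K$. A family of sets or functions indexed by $v$ is \emph{definable} if, on affine charts, it is given by one formula for almost all $v$ and \emph{every} choice of $\varpi$. A \emph{definable integral} is a function
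$$
I_v(x)=\int_{A_{v,x}}q_v^{-\alpha(x,y)}|\omega_x(y)|,
$$
where $A_{v,x}$ is a definable subset of the fibre over $x$ of a smooth morphism, $\omega$ is a relative form of top degree, and $\alpha$ is definable and integer valued.

Using \'etale coordinates on the fibres, the cell decomposition and quantifier elimination of Pas~\cite{Pas} turn such an integral into a sum over the residue field and the value group, see also~\cite[Section~4]{BDOP}. Namely, for almost all $v$ and every $\varpi$, on every chart we have
\begin{equation}\label{epas}
I_v(x)=\sum_{i=1}^n\big|\{u\in k_v^{m}:\varphi_i(\ac f(x),u)\}\big|\sum_{(l,b)\in P_i(\ord f(x))}q_v^{-b}.
\end{equation}
Here $f$ is a tuple of polynomials over $K$, the $\varphi_i$ are formulas in the language of rings, and the sets $P_i(\cdot)\subset\Z^{m'}\times\Z$ do not depend on $v$. The value of any further definable integer valued function $\beta(x,y)$ can be included among the coordinates of $l$.

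\begin{lemma}\label{ldef}
Let $I_v$ be a definable integral. The following hold for almost all $v$.
\begin{enumerate}
\item[(i)] Assume the parameter runs over $X(\OO_v)$. There is a definable set $E_v$, with complement of measure $O(q_v^{-2})$, and a finite definable partition of $E_v$ such that on each part $I_v$ is $0$, $\infty$ or $cq_v^d(1+O(q_v^{-1/2}))$, with fixed $c\in\Q_{>0}$ and $d\in\Z$. Given $\beta$, we can choose $E_v$ and $C$ so that for $x\in E_v$ the region $|\beta|>C$ contributes $O(q_v^{-2})I_v(x)$.
\item[(ii)] If there is no parameter, then $I_v$ has one of the same three forms, and the form, including $c$ and $d$, depends only on the Frobenius class of $v$ in a fixed finite Galois extension.
\item[(iii)] If the parameter is $t\in K_v$, then $I_v$ is constant on $\{\ord t=-1\}$ and on every coset $t+\pp_v^{-1}$ with $\ord t\le-2$.
\end{enumerate}
\end{lemma}

\bp
(i) By~\eqref{eord} the tuple $\ord f(x)$ is bounded outside a set of measure $O(q_v^{-2})$; we disregard the polynomials that vanish on $X$. Fix its value. Each inner sum in~\eqref{epas} is then a fixed series in $q_v^{-1}$ with nonnegative coefficients. It is zero, or infinite for all $v$, or equal to the sum of finitely many of its terms up to a relative error $O(q_v^{-2})$. On these terms $\beta$ is bounded. By the theorem of Chatzidakis, van den Dries and Macintyre~\cite{CDM}, each cardinality in~\eqref{epas} is $0$ or $cq_v^d(1+O(q_v^{-1/2}))$, where $(c,d)$ lies in a finite subset of $\Q_{>0}\times\Z$, and each case is described by a formula in $\ac f(x)$. There is no cancellation, so (i) follows. We partition $E_v$ according to the resulting form of $I_v(x)$, which for large $q_v$ does not depend on $\varpi$.

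(ii) Now the cases are described by sentences about $k_v$. By Ax's theorem~\cite{Ax} their truth depends only on a Frobenius class.

(iii) If $\ord t<0$, the leading terms of the polynomials $f$ dominate. Hence $I_v(t)$ is a function of $(\ord t,\ac t)$, and it is the same function for all $\varpi$. This gives the second claim. For the first, take $\varpi=t^{-1}$.
\ep

By Rosenlicht's theorem an invariant dense open set $X^0\subset X$ admits a smooth morphism whose geometric fibres are the orbits. The $G_v$-orbits are open in the fibres. Dividing a top form on $X^0$ by one on the base, we get
\begin{equation}\label{econd}
\mu_{v,x}(A)=\operatorname{vol}_x(A\cap G_vx)/\operatorname{vol}_x(G_vx),
\end{equation}
where $\operatorname{vol}_x$ has the form $q_v^{-\alpha}|\omega_x|$ on the integral points of the fibre through $x$.

Call a normal subgroup $N$ \emph{large} if the stabilizers of generic points have finite image in $G/N$. The order of this image is then bounded on a dense open set.

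\begin{proposition}\label{pent}
The limit~\eqref{eh} exists almost everywhere and is constant. More precisely:
\begin{enumerate}
\item[(i)] If $N$ is not large, then for a set of places of positive density $\pi_{v,N}$ vanishes on a set of measure $\gg1$, and $h(N)=\infty$.
\item[(ii)] If $N$ is large, there are disjoint definable sets $E_{v,c}$, indexed by finitely many rational $c\in[0,1]$ and covering $X(\OO_v)$ up to measure $O(q_v^{-2})$, such that $\pi_{v,N}=c+O(q_v^{-1/2})$ on $E_{v,c}$. With the convention $0\cdot\infty=0$,
\begin{equation}\label{ehformula}
h(N)=\sum_{c<1}\alpha_c\log\frac1c,\qquad \alpha_c:=\lim_{z\to\infty}\frac{1}{\log\log z}\sum_{q_v\le z}\mu_v(E_{v,c})\in\Q_{\ge0}\cup\{\infty\}.
\end{equation}
If $\alpha_c=0$, then $\mu_v(E_{v,c})=O(q_v^{-2})$. Otherwise $\mu_v(E_{v,c})\gg q_v^{-1}$ on a set of places of positive density.
\end{enumerate}
\end{proposition}

\bp
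(i) Over an algebraically closed field a connected linear group is generated by copies of $\Ga$ and $\Gm$. So over some connected variety $X'$, \'etale over $X$, there is a homomorphism from $\Ga$ or $\Gm$ to the stabilizer whose image in $G/N$ is nontrivial at every point. Let $v$ split completely in the field of constants of $X'$. By the Lang-Weil estimate and Hensel's lemma, the points of $X(\OO_v)$ that lift to $X'(K_v)$ have measure $\gg1$. Their stabilizers have unbounded image in $(G/N)(K_v)$, so $\pi_{v,N}=0$ there. Almost surely this happens for infinitely many $v$.

(ii) The index in the definition of $\pi_{v,N}$ is bounded and has definable level sets. So the sets $E_{v,c}$ are provided by~\eqref{econd} and Lemma~\ref{ldef}(i). The claims about $\alpha_c$ hold for any definable set, by Lemma~\ref{ldef}(ii) and Chebotarev's theorem.

By the Borel-Cantelli lemma and the strong law of large numbers, the places with $x_v\notin E_{v,1}$ contribute the right hand side of~\eqref{ehformula} to~\eqref{eh}. It remains to see that the other places contribute nothing when $\alpha_0=0$. If $x\in E_{v,1}$, then the index is $1$, and $1-\pi_{v,N}(x)$ is the conditional measure of $G_vx\setminus U_vN_vx$. On that set $\pi_{v,N}=O(q_v^{-1/2})$, so it misses every $E_{v,c}$ with $c>0$. Hence $\int_{E_{v,1}}(1-\pi_{v,N})\,d\mu_v=O(q_v^{-2})$, and the corresponding part of the series converges almost surely.
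\ep

If $N\subset N'$, then $\pi_{v,N}\le\pi_{v,N'}$ and $h(N)\ge h(N')$. Taking the common refinement of the two partitions we also see that
\begin{equation}\label{eequal}
h(N)=h(N')<\infty\quad\Longrightarrow\quad\mu_v\{\pi_{v,N}\le\pi_{v,N'}/2\}=O(q_v^{-2}).
\end{equation}
By~\eqref{ehformula}, a finite value of $h$ is the logarithm of an algebraic number. As $e$ is transcendental, \emph{two finite values of $h$ never differ by a nonzero integer}.

Denote by $\pi^M$ and $h_M$ the functions $\pi$ and $h$ for the action of a subgroup $M$.

\begin{lemma}\label{lchain}
If $N\subset M$ are normal subgroups of $G$ and $M$ is large, then $h(N)=h(M)+h_M(N)$.
\end{lemma}

\bp
We show that $\pi_{v,N}=\pi_{v,M}\pi^M_{v,N}$ almost everywhere. Put $A=U_vN_v$, $B=U_vM_v$, $B'=M_v$ and $A'=A\cap B'=M(\OO_v)N_v$. Then $\pi_{v,N}(x)/\pi_{v,M}(x)=\mu_v(Ax\,|\,Bx)/[B_x:A_x]$. The group $U_v$ preserves $\mu_v$ and $Ax$, normalizes $A'$ and $B'$, and permutes transitively the $B'$-orbits in $Bx$. Hence $\mu_v(Ax\,|\,Bx)=\mu_v(Ax\,|\,B'x)$.

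The set $Ax\cap B'x$ consists of some number $k$ of $A'$-orbits. They are translates of $A'x$ by elements of $U_v$ preserving $B'x$, so $\mu_v(Ax\,|\,B'x)=k\mu_v(A'x\,|\,B'x)$. Counting in two ways the cosets $A'b\in A'\backslash B'=A\backslash B$ with $bx\in Ax$, we get $[B_x:A_x]=k[B'_x:A'_x]$. The factor $k$ cancels.
\ep

Next we describe the entropy modulo the kernels of characters. If $\chi\in X^*(G)$ has finite image on the generic stabilizers, then a nonzero power of $\chi$ is the weight of a nonzero rational function on $X$. Indeed, let $G$ act on $X\times\Gm$, through $\chi$ on the second factor. By Rosenlicht's theorem there is an invariant in $K(X)(t)\setminus K(X)$, and we take a coefficient of its Laurent expansion.

Suppose that $\chi_1,\dots,\chi_d\in X^*(G)$ are linearly independent and that $f_i(gx)=\chi_i(g)f_i(x)$ for nonzero rational functions $f_i$. Put
$$
\xi_v(x):=(\ord f_1(x),\dots,\ord f_d(x))\in\Z^d.
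$$
We use the maximum norm on $\R^d$. By~\eqref{eord} there is $C$ such that
\begin{equation}\label{exi}
\int|\xi_v|\,d\mu_v=O(q_v^{-1}),\qquad \mu_v\{|\xi_v|>C\}=O(q_v^{-2}).
\end{equation}
By Markov's inequality, for $x$ outside a set of measure $O(q_v^{-3/2})$ we have
\begin{equation}\label{exi2}
|\xi_v(x)|\le C\quad\text{and}\quad\mu_{v,x}\{|\xi_v|>C\}\le q_v^{-1/2}.
\end{equation}
Put $\Lambda:=\{\lambda\in\Z^d:0<|\lambda|\le2C\}$. For a rational subspace $W\subset\R^d$ let $N_W$ be the identity component of the common kernel of the characters $\prod\chi_i^{a_i}$ with $a\in W^\perp\cap\Z^d$. It is large, and $G/N_W$ is a split torus of dimension $d-\dim W$. For almost all $v$ the group $U_vN_{W,v}$ consists of the $g$ with $(\ord\chi_i(g))_i\in W$, so
\begin{equation}\label{eNW}
\pi_{v,N_W}(x)=\mu_{v,x}\{x':\xi_v(x')-\xi_v(x)\in W\}.
\end{equation}

\begin{lemma}\label{lmin}
The function $h(N)-r(G/N)$ attains its minimum.
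\end{lemma}

\bp
Choose the $\chi_i$ with $d$ maximal. Every large $N$ is contained in some $N_W$ with $r(G/N_W)=r(G/N)$, so it suffices to consider the groups $N_W$. By~\eqref{exi2}, \eqref{eNW} and~\eqref{ehformula}, the number $h(N_W)$ depends only on $W\cap\Lambda$, so it takes finitely many values.
\ep

Finally, positive entropy produces many nonintegral elements. Call a family of measures $\kappa_v$ on $G_v\times X(\OO_v)$ \emph{admissible} if the images of $\kappa_v$ under $(g,x)\mapsto x$ and $(g,x)\mapsto gx$ are at most $\mu_v$. The measure $\mu_v^{(2)}=\int\delta_x\otimes\mu_{v,x}\,d\mu_v(x)$ has both marginals equal to $\mu_v$. So any measure dominated by it, together with a measurable choice of $g$ with $gx=x'$ for every pair $(x,x')$, gives an admissible family. Fix a faithful representation of $G$, and let the \emph{size} of $g\in G_v$ be the largest order of a pole of an entry of $g^{\pm1}$. Fix also a nontrivial character $\psi=\prod_v\psi_v$ of $\A/K$.

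\begin{lemma}\label{lmoves}
If $h(N)>0$, there is an admissible family, concentrated on elements $g\notin U_vN_v$ of bounded size, whose total masses satisfy $\|\kappa_v\|\gg q_v^{-1}$ on a set of places of positive density. If moreover $N$ is large and is the kernel of a homomorphism $a\colon G\to\Ga$, we can arrange that $\int\psi_v(ja(g))\,d\kappa_v\le0$ for all $j\in\OO_v^*$.
\end{lemma}

\bp
Let $R_v$ be the set of pairs $(x,x')$ such that $x'=gx$ for some $g\notin U_vN_v$, and let $\beta(x,x')$ be the least size of such a $g$. The pair lies in $R_v$ whenever $x'\in G_vx\setminus U_vN_vx$, and for all $x'\in G_vx$ if $G_{v,x}\not\subset U_vN_v$. Hence $\mu_v^{(2)}(R_v)\ge\int(1-\pi_{v,N})\,d\mu_v$. By Proposition~\ref{pent} this is $\gg q_v^{-1}$ on a set of positive density. By~\eqref{econd} and Lemma~\ref{ldef}(i), imposing the conditions $x\in E_v$ and $\beta\le C$ costs measure $O(q_v^{-2})$. This proves the first claim.

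In the second case $a$ vanishes on the generic stabilizers, so $a(g)$ is a definable function of $(x,x')$. We may assume that on $E_v$ the denominator in~\eqref{econd} is within a constant factor of a definable power of $q_v$. Replace it by this power, and multiply by a small constant to keep the family admissible. Then $I_v(t)=\kappa_v\{a(g)\in t+\OO_v\}$ is a definable integral, up to a factor depending only on $v$, and it vanishes on $\OO_v$. By Lemma~\ref{ldef}(iii), for almost all $v$,
$$
\int\psi_v(ja(g))\,d\kappa_v=\sum_{t\in K_v/\OO_v}I_v(t)\psi_v(jt)=-I_v(\varpi^{-1})\le0.
$$
At the remaining places take $\kappa_v=0$.
\ep

\section{Recurrence and the asymptotic range}\label{s3}

We need a version of the asymptotic range of a cocycle~\cite{FM,Sch} for a groupoid that is neither countable nor ergodic.

An \emph{$n$-move in} a set $A\subset\Omega$ is a pair $(g,x)$ such that $x,gx\in A$ and $g\in G(\A)$ has only finitely many nontrivial components, all at places $v\notin S$ with $q_v>n$. We say that a Borel set $B\subset G(\A)$ \emph{recurs} if for every $n$ and every Borel set $A$ of positive measure there is an $n$-move $(g,x)$ in $A$ with $g\in B$.

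\begin{lemma}\label{lrec}
\begin{enumerate}
\item[(i)] If $B$ recurs, then almost every point of any Borel set $A$ starts an $n$-move in $A$ with $g\in B$. If $\Phi$ is a Borel map from $\Omega$ to a separable metric space, then for almost every $x$ there are $n$-moves $(g_n,x)$ with $g_n\in B$ and $\Phi(g_nx)\to\Phi(x)$.
\item[(ii)] If $B$ does not recur, then for every $\delta>0$ there are $n$ and a set of measure $>1-\delta$ in which there is no $n$-move with $g\in B$. In particular, a finite union of nonrecurring sets does not recur, and recurrence does not depend on $S$.
\item[(iii)] If $\sum_v\kappa_v\{g\in B\}=\infty$ for an admissible family, then $B$ recurs.
\end{enumerate}
\end{lemma}

\bp
(i) The starting points form an analytic, hence measurable, set. If its complement in $A$ had positive measure, we could apply the definition to a Borel subset of this complement. For the second claim take for $A$ the preimages of the sets in a countable base.

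(ii) Let $A$ and $n$ witness that $B$ does not recur. By martingale convergence, after increasing $n$ we can fix the coordinates with $q_v\le n$ so that the corresponding slice of $A$ has measure $>1-\delta$. Take the cylinder over this slice.

(iii) Otherwise take $n$ and $A$ from (ii) with $\delta=1/3$. Restrict $\kappa_v$ to $\{g\in B\}$, and normalize the sum of the measures $\kappa_v\otimes\prod_{w\ne v}\mu_w$ over $n<q_v\le z$. This is a probability measure on $n$-moves. The laws of $x$ and $gx$ have densities of the form $\sum_v b_v(x_v)/\sum_v\|\kappa_v\|$ with $0\le b_v\le1$. By independence these densities tend to $1$ in $L^2(\mu)$ as $z\to\infty$. So for large $z$ there is positive probability that $x,gx\in A$, a contradiction.
\ep

Let $c$ be a continuous homomorphism from $G(\A)$ to a second countable locally compact abelian group $\Gamma$. Its \emph{asymptotic range} $r^*(c)$ is the set of $\gamma\in\Gamma$ such that $c^{-1}(V)$ recurs for every open neighbourhood $V$ of $\gamma$.

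\begin{lemma}\label{lrange}
The set $r^*(c)$ is a closed subgroup. If $\Gamma_0\subset r^*(c)$ is a closed subgroup, then $r^*(c\bmod\Gamma_0)=r^*(c)/\Gamma_0$. A compact set disjoint from $r^*(c)$ has a neighbourhood whose preimage does not recur.
\end{lemma}

\bp
By Lemma~\ref{lrec}(i), any Borel set $A$ has a conull Borel subset $A'$ whose points start, for every $n$, $n$-moves in $A$ with values arbitrarily close to any prescribed element of $r^*(c)$. Any move in $A'$ can be followed by one of these, and moves can be inverted. This gives the first two claims. The third follows from Lemma~\ref{lrec}(ii).
\ep

\section{Distribution of norms}\label{s4}

Put $\aaa=\operatorname{Hom}(X^*(G),\R)$ and define $H\colon G(\A)\to\aaa$ by $H(g)(\chi)=-\log|\chi(g)|_\A$.

\begin{proposition}\label{pnorm}
Under condition {\rm(i)} of Theorem~\ref{t1} we have $r^*(H)=\aaa$.
\end{proposition}

In~\cite{LN} a prescribed norm is obtained by exchanging two primes of comparable size. This is not possible in general, since the places at which a typical point can be moved may be very sparse. We argue instead that if some norms were missing, then the sum $\sum\ell_v\xi_v(x_v)$ would nearly determine its terms, and that it cannot carry so much information.

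\bp
Let $W$ be the span of the rational lines contained in $r^*(H)$, and assume $W\ne\aaa$. Let $N$ be the identity component of the common kernel of the characters vanishing on $W$. Then $G/N$ is a split torus of dimension $d\ge1$. Put $\bar H=H\bmod W$. By Lemma~\ref{lrange}, $r^*(\bar H)$ contains no rational line. We will deduce that $h(N)\le d$, contrary to the assumption.

First, $N$ is large. Otherwise the proof of Proposition~\ref{pent}(i) gives a cocharacter $\lambda\ne0$ of $G/N$ such that almost every $x$ is fixed, for infinitely many $v$, by an element $g\in G_v$ with $\bar H(g)=\ell_v\lambda$. Since $\Z\ell_v+\Z\ell_w$ is dense in $\R$ when the residue characteristics differ, we would get $\R\lambda\subset r^*(\bar H)$.

We can therefore choose independent characters $\chi_1,\dots,\chi_d$ of $G/N$ and define $\xi_v$ and $\Lambda$ as in Section~\ref{s2}. In the corresponding coordinates, a move between generic points has
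$$
\bar H(g)=\sum_v\ell_v\big(\xi_v(g_vx_v)-\xi_v(x_v)\big).
$$
Choose $\tau>0$ such that $t\lambda\notin r^*(\bar H)$ for $\lambda\in\Lambda$ and $0<|t|\le\tau$. Fix an integer $k\ge2$ and put $\KK=\{t\lambda:\lambda\in\Lambda,\ \tau/2k\le|t|\le\tau\}$. By Lemmas~\ref{lrange} and~\ref{lrec}(ii) there are $\eps>0$, $n$ and a set $A$ with $\mu(A)>1-k^{-2}$ such that no $n$-move in $A$ has $\bar H(g)$ within $2\eps$ of $\KK$.

Let $x$ be distributed according to $\mu$, let $\eta$ be independent of $x$ and uniform on $[-\eps,\eps]^d$, and put
$$
\bs=\eta+\sum_{n<q_v\le z}\ell_v\xi_v(x_v).
$$
Let $\omega=(G_vx_v)_v$ be the sequence of local orbits. Given $\omega$, the variables $\xi_v$ are independent. Denote their conditional laws by $\nu_v$, so that $\pi_{v,N}(x_v)=\nu_v(\xi_v(x_v))$, and denote by $p$ the conditional density of $\bs$. Define
$$
\Psi(a):=\E\int\min\{p(s),p(s+a)\}\,ds\qquad(a\in\R^d).
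$$

\smallskip
\emph{Step 1: $\Psi(\ell_v\lambda)$ is small on average.} We claim that $\Psi\le2k^{-2}$ on $\KK$. Condition also on the coordinates $x_v$ that do not occur in $\bs$, which does not change $p$. Write $p=p'+p''$, where $p'$ is the contribution of the event $x\in A$. By the choice of $A$, the values $p'(s)$ and $p'(s+a)$ are not both positive when $a\in\KK$. So the minimum is at most $p''(s)+p''(s+a)$, and the claim follows.

For nonnegative numbers we have $\sum b_i\le\max b_i+\sum_{i<j}\min\{b_i,b_j\}$. Applied to $b_i=\min\{p(s),p(s+a_i)\}$ this gives
$$
\sum_{i=1}^k\Psi(a_i)\le1+\sum_{i<j}\Psi(a_i-a_j),
$$
which is at most $2$ if all the differences lie in $\KK$. Divide an interval $[u,u+\tau]$ into $2k$ equal parts $J$. Treating the even and the odd parts separately, we get $\sum_J\sup_{t\in J}\Psi(t\lambda)\le4$ for $\lambda\in\Lambda$. By the prime ideal theorem, $\sum_{\ell_v\in J}q_v^{-1}\sim\tau/(2ku)$ as $u\to\infty$. Summing over consecutive intervals, we obtain
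\begin{equation}\label{esmall}
\sum_{q_v\le z}\frac{\Psi(\ell_v\lambda)}{q_v}\le\Big(\frac2k+o(1)\Big)\log\log z\qquad(z\to\infty).
\end{equation}

\smallskip
\emph{Step 2: an upper bound for the information.} Write $I$ for mutual information and $\Ent$ for differential entropy. By~\eqref{exi} we have $\E|\bs|=O(\log z)$. Using conditional independence and the bound $\Ent(\bs)\le d\log\E|\bs|+O(1)$, we get
\begin{equation}\label{eupper}
\sum_{n<q_v\le z}I(\xi_v;\bs\,|\,\omega)\le I((\xi_v)_v;\bs\,|\,\omega)=\Ent(\bs\,|\,\omega)-\Ent(\eta)\le d\log\log z+O_\eps(1).
\end{equation}

\smallskip
\emph{Step 3: a lower bound.} Fix $v$. Let $p_0$ be the density of $\bs-\ell_v\xi_v$ given $\omega$, and let $p_j$ be its translate by $\ell_vj$, for $j\in\Z^d$. Then $p=\sum_j\nu_v(j)p_j$, and $I(\xi_v;\bs\,|\,\omega)$ is the expectation of the relative entropy $D(p_{\xi_v}\|p)\ge0$. Put
$$
\Psi_v(\lambda)=\int\min\{p_0,p_\lambda\},\qquad \zeta_v=\sum_{\lambda\in\Lambda}\sqrt{2\Psi_v(\lambda)}.
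$$
These variables depend only on the orbits at places different from $v$, so they are \emph{independent of $x_v$}. Convolution can only increase the overlap of two densities, so $\E\Psi_v(\lambda)\le\Psi(\ell_v\lambda)$.

By Jensen's inequality $D(p_j\|p)\ge-2\log\int\sqrt{p_jp}$, and by the Cauchy-Schwarz inequality $\int\sqrt{p_ip_j}\le\sqrt{2\Psi_v(i-j)}$. Hence for $|j|\le C$ we have
$$
\int\sqrt{p_jp}\le\sqrt{\nu_v(j)}+\sqrt{\nu_v\{i:|i|>C\}}+\zeta_v.
$$
Take the sets $E_{v,c}$ of Proposition~\ref{pent}, and fix $\theta>0$ such that $\sqrt c+2\theta<1$ for all indices $c<1$. If $q_v$ is large, $x_v\in E_{v,c}$ satisfies~\eqref{exi2}, and $\zeta_v\le\theta$, then $D(p_{\xi_v}\|p)\ge-2\log(\sqrt c+2\theta)$. Therefore
$$
I(\xi_v;\bs\,|\,\omega)\ge\Prob(\zeta_v\le\theta)\sum_{c<1}\mu_v(E_{v,c})\log\frac1{(\sqrt c+2\theta)^2}-O_\theta(q_v^{-3/2}).
$$
For $c<1$ we have $\mu_v(E_{v,c})=O(q_v^{-1})$, because $\int(1-\pi_{v,N})\,d\mu_v\le2\mu_v\{\xi_v\ne0\}$. By Markov's inequality, $\Prob(\zeta_v>\theta)\ll_\theta\sum_\lambda\Psi(\ell_v\lambda)$. Now sum over $v$, divide by $\log\log z$, and use~\eqref{esmall} and~\eqref{eupper}. We get
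$$
d\ge\sum_{c<1}\alpha_c\log\frac1{(\sqrt c+2\theta)^2}-O_\theta(1/k).
$$
Letting $k\to\infty$ and then $\theta\to0$, we conclude from~\eqref{ehformula} that $d\ge h(N)$.
\ep

\section{Invariant functions}\label{s5}

Throughout this section we assume condition (i) of Theorem~\ref{t1}, and we prove (ii).

Let $f$ be a bounded Borel $G(K)$-invariant function on $X(\A)$. By~\cite{Bo}, $G(K)$ is a lattice in $\ker H$. So the measure $e^{-|H(g)|}dg$ on $G(K)\backslash G(\A)$ is finite, where $dg$ is a right Haar measure. Let $\HH$ be its $L^2$-space and $\rho$ the representation by right translations. It is strongly continuous, and $\|\rho(g)\|\le e^{|H(g)|/2}$. Fix the coordinates $x_S$ at the places in $S$, and define
$$
\Phi\colon\Omega\to\HH,\qquad\Phi(x)(g)=f(g(x_S,x)).
$$
For every move we have $\Phi(gx)=\rho(g)\Phi(x)$.

If $N$ is a normal subgroup whose solvable radical is unipotent, let $\tilde N$ be its simply connected cover and $N(\A)^+$ the image of $\tilde N(\A)$. This is a normal subgroup of $G(\A)$, and $N(\A)/N(\A)^+$ has finite exponent. This applies to $G'=[G,G]$. The commutator map of $G$ lifts to $\tilde G'$, so $G(\A)/G'(\A)^+$ is abelian.

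We will use the adelic mixing theorem of Gorodnik, Maucourant and Oh~\cite{GMO}: \emph{if $Q$ is simply connected and almost $K$-simple, then the matrix coefficients of functions of mean zero in $L^2(Q(K)\backslash Q(\A))$ vanish at infinity of $Q(\A)$.}

\begin{proposition}\label{pcomm}
For almost every $x$ the function $\Phi(x)$ is $G'(\A)^+$-invariant.
\end{proposition}

\bp
Let $Z\ne G$ be a normal subgroup. By Lemmas~\ref{lmoves} and~\ref{lrec}(iii), the union of the sets $G_v\setminus U_vZ_v$ recurs. By Proposition~\ref{pnorm}, as in the proof of Lemma~\ref{lrange}, a move by $g\in G_v$ can be followed by a $q_v$-move on which $H$ is close to $-H(g)$. So the set of $g$ such that $|H(g)|<1$ and $g_v\notin U_vZ_v$ for some $v\notin S$ recurs. By Lemma~\ref{lrec}(i), for almost every $x$ the function $\phi=\Phi(x)$ has the following property:
\begin{itemize}
\item[$(*)$] for every $Z\ne G$ there are $g_n\in G(\A)$ and places $v_n$ such that $q_{v_n}\to\infty$, $|H(g_n)|<1$, $\rho(g_n)\phi\to\phi$, and the $v_n$-component $b_n$ of $g_n$ is not in $U_{v_n}Z_{v_n}$.
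\end{itemize}

Fix such a $\phi$. Let $N$ be maximal among the normal subgroups with unipotent solvable radical such that $\phi$ is $N(\A)^+$-invariant. It suffices to show that $G/N$ is commutative. Assume it is not. Let $Q$ be the unipotent radical of $G/N$ if this radical is not central, and an almost $K$-simple normal subgroup of $G/N$ otherwise. Let $\qq$ be the Lie algebra of $Q$, and apply $(*)$ to the identity component $Z$ of the kernel of $\Ad\colon G\to\mathrm{GL}(\qq)$.

If $N_1$ is the preimage of $Q$ in $G$, the map $\tilde N_1\to\tilde Q$ has kernel $\tilde N$ and has a section as a morphism of varieties. So $\phi$ can be translated by $\tilde Q(\A)$, on either side.

Take a free ultrafilter on the indices $n$; limits below are taken along it. Let $F$ and $\oo$ be the ultraproducts of the $K_{v_n}$ and the $\OO_{v_n}$. Note that $K\subset\oo$. Let $\Delta\subset\tilde Q(F)$ be the group of sequences $(\delta_n)$ such that $\rho(\delta_n)\phi\to\phi$. The sequences in $G(\A)$ with this property on which $H$ is bounded form a group. It contains $(g_n)$ and all sequences $u_n\in U_{v_n}$, as the latter tend to $1$. Hence $\Delta$ contains $\tilde Q(\oo)$ and is normalized by $G(\oo)$ and by $b=(b_n)\in G(F)$. Since $G/Z\to\mathrm{GL}(\qq)$ has finite kernel and $b\notin G(\oo)Z(F)$, we have
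\begin{equation}\label{ead}
\Ad(b)\qq(\oo)\ne\qq(\oo).
\end{equation}

\smallskip
\emph{Case 1: $Q$ is almost simple.} As $\tilde Q(K)$ is Zariski dense, $K[\tilde Q]\otimes\oo$ is exactly the algebra of regular functions over $F$ that are integral on $\tilde Q(\oo)$. If $b$ normalized $\tilde Q(\oo)$, it would therefore act by an automorphism defined over $\oo$, contradicting~\eqref{ead}. So $\Delta\ne\tilde Q(\oo)$, and there are nonintegral $\delta_n\in\tilde Q(K_{v_n})$ with $\rho(\delta_n)\phi\to\phi$.

For $g\in G(\A)$ consider the function $\phi_g(y)=\phi(yg)$ on $\tilde Q(K)\backslash\tilde Q(\A)$. By Fubini's theorem, along a subsequence and for almost every $g$, its translates by $g\delta_ng^{-1}$ converge to it in $L^2$. These elements tend to infinity, so $\phi_g$ is constant by mixing. Thus $\phi$ is $N_1(\A)^+$-invariant, contradicting the maximality of $N$.

\smallskip
\emph{Case 2: $Q$ is unipotent.} The subgroup of $\Delta$ generated by $Q(\oo)$ and its conjugates by $b^{\pm1}$ is nilpotent and generated by divisible groups, so it is divisible. By the Mal'cev correspondence it equals $\exp\mathcal L$, where $\mathcal L$ is the Lie algebra generated by $\qq(\oo)$ and $\Ad(b^{\pm1})\qq(\oo)$. This is an $\oo$-module, strictly larger than $\qq(\oo)$ by~\eqref{ead}.

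Taking repeated brackets with $\qq(\oo)$, we find a nonintegral $Y\in\mathcal L$ with $[Y,\qq(\oo)]\subset\qq(\oo)$. Let $\vv$ be the centre of $\qq$, identified with the centre of $Q$. Since $\qq/\vv\to\operatorname{End}\qq$ is injective and defined over $K$, we have $Y\in\qq(\oo)+\vv(F)$. So we may assume that $Y=(Y_n)\in\vv(F)$. Let $J_n$ be the $\OO_{v_n}$-module generated by $\Ad(U_{v_n})Y_n$. It is generated by at most $\dim\vv$ elements of this orbit, so the ultraproduct of the $J_n$ lies in $\Delta$. Hence the average $\phi_n$ of $\rho(\delta)\phi$ over $\delta\in J_n$ converges to $\phi$.

Let $\Theta$ be the set of $\theta\in\vv^*(K)$ such that $\theta(J_n)\subset\OO_{v_n}$ for a set of $n$ in the ultrafilter. It is a proper $K$-subspace, invariant under $G(K)$ and hence under $G$. Let $\theta\notin\Theta$. The Fourier coefficient of $y\mapsto\phi_n(yg)$ at the character $\psi\circ\theta$ of $\vv(\A)/\vv(K)$ vanishes when $\theta(J_n)\not\subset\OO_{v_n}$ and $g_{v_n}\in U_{v_n}$. The last condition holds on any given compact set of $g$ for large $n$. So the same coefficient of $\phi$ vanishes for almost all $g$. Thus $\phi$ is invariant under the adelic points of the nontrivial normal subgroup $\Theta^\perp\subset\vv$ of $G/N$, again contradicting maximality.
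\ep

Consider now the abelian group $\Gamma=G(\A)/\overline{G(K)G'(\A)^+}$ and the quotient map $c$. The homomorphism $\Gamma\to\aaa$ induced by $H$ has a kernel of finite Haar measure, so it is proper. By Proposition~\ref{pnorm} and the last claim of Lemma~\ref{lrange}, $r^*(c)$ meets each of its fibres. So $\Gamma/r^*(c)$ is compact. Denote its dual by $\XX$. This is a group of automorphic characters.

By Proposition~\ref{pcomm} and Lemma~\ref{lrec}(i), for almost every $x$ the function $\Phi(x)$ descends to $\Gamma$ and is $r^*(c)$-invariant. As $S$ and $x_S$ are arbitrary, Fubini's theorem shows that $f$ is fixed by the normal subgroup $c^{-1}(r^*(c))$. Therefore $G(\A)$ acts on $L^\infty(X(\A))^{G(K)}$ through the compact group $\Gamma/r^*(c)$, and this algebra is spanned by eigenfunctions with characters in $\XX$.

The asymptotic range of $c\bmod r^*(c)$ is trivial. So by Lemmas~\ref{lrange} and~\ref{lrec}(iii), for every admissible family, every $\chi\in\XX$ and every $\eps>0$ we have
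\begin{equation}\label{esum}
\sum_v\kappa_v\{|\chi_v(g)-1|\ge\eps\}<\infty.
\end{equation}

\begin{proposition}\label{pexp}
The group $\XX$ has finite exponent.
\end{proposition}

\bp
Let $N\supset G'$ be a maximal normal subgroup such that the restriction of $\XX$ to $N(\A)$ has finite exponent, say $m$. Write $G/N=T\times R$, with $T$ a torus and $R$ a vector group. We have to show that both factors are trivial.

For some $m_0\ge1$ the $m_0$-th power map of $G/N$ lifts to a morphism of varieties $\iota\colon G/N\to G$; use a maximal torus of $G$ for $T$ and the unipotent radical for $R$. For $\chi\in\XX$ the function $\chi^m\circ\iota$ is an automorphic character of $G/N$, and its pull-back is $\chi^{mm_0}$. Let $\bar\XX$ be the group of automorphic characters of $G/N$ whose pull-backs lie in $\XX$. By the maximality of $N$, it cannot have finite exponent on the adelic points of a nontrivial connected subgroup of $G/N$.

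Write $\chi\in\bar\XX$ as $\chi_T\cdot(\psi\circ a)$, where $\chi_T$ is a character of $T(\A)$ and $a\colon R\to\Ga$ is linear. View $a$ as a homomorphism on $G$, and assume that $a\ne0$. If $\ker a$ is not large, then $a$ takes all values on the unipotent elements of $G_{v,x}$ for generic $x$, while $\chi_T$ is trivial on them. Choosing for every $x$ such an element with $|\chi_v(g)-1|\ge1$, we contradict~\eqref{esum}.

If $\ker a$ is large, take the family $\kappa_v$ from the second part of Lemma~\ref{lmoves}. As the size is bounded, $\chi_T$ takes a bounded number of values on its support for almost all $v$. By Dirichlet's approximation theorem there are bounded integers $j_v\ge1$ such that $|\chi_T^{j_v}-1|\le1/10$ there. Then $\operatorname{Re}\int\chi^{j_v}d\kappa_v\le\|\kappa_v\|/10$, whence $\kappa_v\{|\chi^{j_v}-1|\ge1/2\}\ge\|\kappa_v\|/4$. This contradicts~\eqref{esum} for one of finitely many powers of $\chi$. Thus $a=0$ for all $\chi\in\bar\XX$, and so $R=1$.

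Assume now that $T\ne1$, and take the family given by Lemma~\ref{lmoves} for $N$. For almost all $v$, the class of an element $g$ of its support in $T(K_v)/T(\OO_v)$ is the value at a uniformizer of a nonzero cocharacter defined over $K_v$. These cocharacters belong to finitely many Galois orbits, as the size is bounded. A cocharacter $\lambda$ with field of definition $E$ defines a homomorphism $\lambda_*=N_{E/K}\circ\lambda\colon R_{E/K}\Gm\to T$, and the classes coming from its orbit are those of $\lambda_*(\varpi_w)$, where $w|v$ and $E_w=K_v$.

By the pigeonhole principle there are $\lambda\ne0$ and a set $\mathcal Q$ of such places $w$, of upper density $\delta>0$, for which the class of $\lambda_*(\varpi_w)$ has $\kappa_v$-measure $\gg q_w^{-1}$. Let $\chi\in\bar\XX$ and consider the Hecke character $\chi'=\chi\circ\lambda_*$ of $E$. By~\eqref{esum}, for every $\eps>0$ the places $w\in\mathcal Q$ with $|\chi'(\varpi_w)-1|\ge\eps$ have density zero. On the other hand, $L$-functions of nontrivial Hecke characters are regular and nonzero at $s=1$, so the values $\chi'(\varpi_w)$ are equidistributed, for our density, in the closure of the image of $\chi'$. Hence $\chi'$ has order at most $1/\delta$.

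A surjection of tori splits up to isogeny. So $\bar\XX$ has finite exponent on the adelic points of the image of $\lambda_*$, which is a contradiction.
\ep

\bp[Proof of {\rm(i)}$\Rightarrow${\rm(ii)} in Theorem~\ref{t1}]
Let $f$ be an eigenfunction with character $\chi\in\XX$. Put $f_v=0$ on the orbits whose stabilizers are not contained in $\ker\chi_v$. On the other orbits use a Borel section to define a $\chi_v$-equivariant function $f_v$ with values in the finite group $\chi_v(G_v)$. For $v\notin S$ normalize it on each orbit so that $1$ is a value of largest conditional probability. Then $\mu_v\{f_v\ne1\}$ is at most the $\mu_v^{(2)}$-measure of the set of pairs $(x,gx)$ with $\chi_v(g)\ne1$. This is summable by~\eqref{esum}, so $f_\chi=\prod_vf_v$ is an Euler product.

By equivariance, $f$ vanishes almost everywhere on the set where some $f_v$ vanishes. So $f=f_\chi\cdot(f\bar f_\chi)$. The second factor is $G(\A)$-invariant, hence a function on $Y_G$. It therefore lies in the weak$^*$ closed span of the finite products of functions of the local orbits. Together with Proposition~\ref{pexp} this proves (ii).
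\ep

\section{Dissipativity}\label{s6}

\begin{proposition}\label{pdiss}
If $M$ is any normal subgroup at which $h(N)-r(G/N)$ is minimal, then $M$ is large and $G(K)/M(K)$ acts on $Y_M$ dissipatively.
\end{proposition}

\bp
Put $d=r(G/M)$. Comparing with $N=G$ we get $h(M)\le d$, so $M$ is large. Choose independent characters $\chi_1,\dots,\chi_d$ of $G/M$ and define $\xi_v$, $C$, $\Lambda$ and $N_W\supset M$ as in Section~\ref{s2}. By minimality, $h(M)-h(N_W)\le\dim W$. For $W=0$ this gives $h(M)=h(N_0)$. For $W\ne0$ equality is impossible by the transcendence of $e$, so
$$
\sigma(W):=h(N_0)-h(N_W)<\dim W.
$$
From now on $W$ runs over the finitely many nonzero subspaces spanned by subsets of $\Lambda$. Choose $\eps>0$ such that $\sigma(W)\le\dim W-(2d+1)\eps$ for all of them. Put $p_{v,W}=\pi_{v,N_0}/\pi_{v,N_W}$. By~\eqref{eNW} this is the conditional probability of the value of $\xi_v$, given the orbit and $\xi_v\bmod W$. Put also $t(v)=\lceil\log\ell_v\rceil$.

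\smallskip
\emph{Step 1: the covering sets.} For every place $v$ fix a Borel section of the $G_v$-orbits. For generic $x\in X(K_v)$, the elements taking the chosen point of the orbit to $x$ have a finite image $b_v(x)$ in $(G/M)(K_v)$. Denoting the image of $g$ by $\bar g$, we have $b_v(gx)=\bar gb_v(x)$. Given a large finite set $S'\supset S$, constants $c_0,B>0$ and compact sets $\KK_v\subset(G/M)(K_v)$, consider the following conditions on $x$:
\begin{enumerate}
\item[(a)] $|\xi_v(x_v)|\le C$, $\pi_{v,N_0}(x_v)\ge c_0$ and $\pi_{v,M}(x_v)>\pi_{v,N_0}(x_v)/2$ for all $v\notin S'$;
\item[(b)] $\big|\sum_{v\notin S',\,t(v)\le t}\log p_{v,W}(x_v)+\sigma(W)t\big|\le\eps t+B$ for all $W$ and all integers $t\ge0$;
\item[(c)] $b_v(x_v)\subset\KK_v$ for all $v$.
\end{enumerate}
They depend only on the orbits $M_vx_v$, so they define a set $A\subset Y_M$. Countably many such sets cover $Y_M$ up to a null set. For (a) this follows from~\eqref{exi}, \eqref{eequal} and the finiteness of $h(N_0)$, and for (b) from~\eqref{eh}. For (c), choose the $\KK_v$ so that the probabilities of failure are summable, and then enlarge finitely many of them. It suffices to consider points of $A$ represented by an $x$ that is integral outside $S'$, with the coordinates $x_v$, $v\notin S'$, independent and distributed according to $\mu_v$.

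Assume that $x,\gamma x\in A$ with $\gamma\in G(K)$, and put $\lambda_v=\xi_v(\gamma x_v)-\xi_v(x_v)$ for $v\notin S'$. This sequence is finitely supported, with values in $\Lambda\cup\{0\}$. By (c) we have $\bar\gamma\in\KK_v\KK_v^{-1}$ for all $v$. So the product formula gives
\begin{equation}\label{eprod}
\Big|\sum_{v\notin S'}\ell_v\lambda_v\Big|\le B',
\end{equation}
with $B'$ depending only on $A$. If $\lambda_v=0$, then $\gamma\in U_vN_{0,v}$. By the last inequality in (a), the $U_vM_v$-orbits of $x_v$ and $\gamma x_v$ each take up more than half of the same $U_vN_{0,v}$-orbit, and $x_v$ has the same stabilizer in both groups. Hence $\gamma\in U_vM_v$.

Since $(G/M)(K)$ is discrete in $(G/M)(\A)$, every sequence $(\lambda_v)$ thus comes from finitely many cosets $\gamma M(K)$. It remains to show that the expected number of nonzero sequences that occur is finite.

\smallskip
\emph{Step 2: flags.} Order the places by norm, breaking ties arbitrarily. Given a nonzero sequence, let $v_1$ be the largest place with $\lambda_v\ne0$. Inductively, let $W_j$ be the span of $\lambda_{v_1},\dots,\lambda_{v_j}$, and let $v_{j+1}$ be the largest place with $\lambda_v\notin W_j$. This stops at some $k\le d$. Call $v_1,\dots,v_k$ the pivots, and put $t_j=t(v_j)$ and $t_{k+1}=0$.

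Fix the numbers $t_j$ and the vectors $u_j=\lambda_{v_j}$. For $t_{j+1}<t(v)\le t_j$ put $W(v)=W_j$. Then $\lambda_v\in W(v)$ if $t(v)\le t_1$, and $\lambda_v=0$ otherwise. Below $v$ runs over the places outside $S'$ with $t(v)\le t_1$. By (b) for the point $\gamma x$,
\begin{equation}\label{etypical}
\prod_vp_{v,W(v)}(\gamma x_v)\gg e^{-\Xi},\qquad\Xi:=\sum_{j=1}^k\sigma(W_j)(t_j-t_{j+1})+2d\eps t_1.
\end{equation}

Independently for each $v$, choose $x'_v$ according to $\mu_{v,x_v}$ conditioned on the event that $Z_v:=\xi_v(x'_v)-\xi_v(x_v)$ lies in $W(v)$. Then $x'_v$ has law $\mu_v$, so $\Prob(Z_v=0)\ge1/2$ by~\eqref{exi}, as $S'$ is large. Put $Z=\sum_v\ell_vZ_v$. The law of $Z$ depends on the $t_j$ and $u_j$, but not on the positions of the pivots.

Now fix the pivots too. For a given $x$, different sequences $(\lambda_v)$ define disjoint events
$$
\{Z_v=\lambda_v\ \text{for all}\ v\ \text{other than the pivots}\}.
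$$
By~\eqref{etypical} each of them has conditional probability $\gg e^{-\Xi}$, and by~\eqref{eprod} each is contained in the event
$$
\mathcal E=\Big\{\Big|\sum_{v\ne v_1,\dots,v_k}\ell_vZ_v+\sum_j\ell_{v_j}u_j\Big|\le B'\Big\}.
$$
At a pivot $v$, one of $\xi_v(x_v)$ and $\xi_v(\gamma x_v)$ is nonzero, so $\mu_{v,x_v}\{\xi_v\ne0\}\ge c_0$ by (a). This has probability $O(q_v^{-1})$. The event $\mathcal E$ is independent of the variables at the pivots, and in particular $\Prob(\mathcal E)\le2^k\Prob(|Z+\sum_j\ell_{v_j}u_j|\le B')$. So the expected number of sequences with the given pivots is
$$
\ll e^{\Xi}\,\frac{\Prob\big(|Z+\sum_j\ell_{v_j}u_j|\le B'\big)}{q_{v_1}\cdots q_{v_k}}.
$$

Sum this over the pivots. The $u_j$ are linearly independent, so for a fixed value of $Z$ every $\ell_{v_j}$ is confined to an interval of bounded length. As $\ell_{v_j}>e^{t_j-1}$, the sum of $q_{v_j}^{-1}$ over this interval is $O(e^{-t_j})$. Since $\sum_jt_j=\sum_j(t_j-t_{j+1})\dim W_j$, the total is
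$$
\ll\exp\Big(\sum_j(\sigma(W_j)-\dim W_j)(t_j-t_{j+1})+2d\eps t_1\Big)\le e^{-\eps t_1}.
$$
For a given $t_1$ there are $O(t_1^d)$ choices of the other $t_j$ and of the $u_j$. So the sum over all of them converges.
\ep

\begin{lemma}\label{lunique}
Let $M$ be as in Proposition~\ref{pdiss}. Let $N$ be a normal subgroup such that, for some $m\geq1$, all $m$-th powers in $N(\A)$ fix every element of $L^\infty(X(\A))^{G(K)}$. Then $N\subset M$.
\end{lemma}

\bp
Otherwise take an Archimedean place $w$ and a one-parameter subgroup $g(t)$ of $N_w$ with nontrivial image in $(G/M)(K_w)$. Its elements are $m$-th powers. By Proposition~\ref{pdiss}, countably many invariant functions separate almost all $G(K)$-orbits in $Y_M$. By Fubini's theorem there is therefore a generic point $x_w$ such that $g(t)x_w\in G(K)M_wx_w$ for almost all $t$. The stabilizer of $x_w$ has finite image in $G/M$. So for almost all $t$ the image of $g(t)$ lies in a fixed countable set, which is absurd.
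\ep

\bp[Proof of Theorems~\ref{t1} and~\ref{t2}]
Assume condition (ii) of Theorem~\ref{t1}. By Lemmas~\ref{lmin} and~\ref{lunique}, the minimum of $h(N)-r(G/N)$ is attained at $N=G$ and nowhere else. This is condition (i), so Theorem~\ref{t1} is proved.

We prove Theorem~\ref{t2} by induction on $\dim G$. Let $M$ be a minimizer of least dimension. We claim that its action satisfies condition (i). This is clear if $M=G$. Otherwise, by induction, $h_M(N)-r(M/N)$ has a smallest minimizer $M'$ among the normal subgroups of $M$. This function is invariant under conjugation by $G(K)$, since an element of $G(K)$ lies in $U_v$ for almost all $v$. So $M'$ is normalized by the Zariski dense group $G(K)$, and it is normal in $G$. By Lemma~\ref{lchain},
$$
h(M')-r(G/M')=\big(h(M)-r(G/M)\big)+\big(h_M(M')-r(M/M')\big)\le h(M)-r(G/M).
$$
Hence $M'=M$, which proves the claim. By Theorem~\ref{t1} for $M$ and Lemma~\ref{lunique}, $M$ is contained in every minimizer. Dissipativity is Proposition~\ref{pdiss}.
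\ep

\section{Remarks}\label{s7}

\subsection{} Corollary~\ref{c1} is immediate from Theorem~\ref{t2}: the group $M$ is $1$ or $G$, and a simply connected semisimple group has no nontrivial automorphic characters.

\subsection{} To prove Corollary~\ref{c2} we show that $h(N)=\infty$ for every $N\ne G$. If $G_0\not\subset N$, then $N$ is not large. Otherwise we have an equivariant map $\varphi\colon G/G_0\to G/N$. It does not extend to $X$, as $X$ is proper or has a fixed point. Since $X$ is smooth and $G/N$ is affine, $\varphi$ has a pole along a prime divisor $D$.

By Steinberg's theorem~\cite[III.2.3]{Se}, the $G_0$-torsor $G\to G/G_0$ becomes trivial over the fraction field of the strict henselization of $X$ at the generic point of $D$. Hence it is trivial on the complement of $D$ in an \'etale neighbourhood of this point. By the Lang-Weil estimate, for a set of places of positive density there is a subset of $X(\OO_v)$ of measure $\gg q_v^{-1}$ that lies in the $G_v$-orbit of the base point and on which $\varphi$ is not integral. The same orbit contains $(G/G_0)(\OO_v)$, which has measure $1-O(q_v^{-1})$ and on which $\varphi$ is integral. So $\pi_{v,N}=O(q_v^{-1})$ on our subset, and $\alpha_0>0$ in~\eqref{ehformula}.

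For $\Gm$ acting on the affine line, a nonzero Euler product must have $\chi(\varpi_v)=1$ outside a set of places of density zero, so its character, if of finite order, is trivial. We thus recover the theorem of~\cite{LN} for number fields. The entropy is infinite there, which explains why no threshold is visible in that case.

\subsection{} We prove Corollary~\ref{c3}. Here $G=R_{L/K}\Gm$, and the generic $G_v$-orbits are the fibres of $P(x,y)=N_{L/K}(x)y$. Let $v$ be unramified, with $k$ places of relative degree one above it. On the set $\{\ord P=0\}$ all the functions $\pi_{v,N}$ equal $1$, and the set $\{\ord P\ge2\}$ has measure $O(q_v^{-2})$. The set $\{\ord P=1\}$ splits into $k+1$ parts, according to which coordinate is not a unit. Each part has measure $\sim q_v^{-1}$ and meets every fibre in one $U_v$-orbit, of conditional measure $1/(k+1)$.

The norm one torus $T^1$ merges $k$ of these parts. By~\eqref{ehformula} and Chebotarev's theorem,
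$$
h(T^1)=\frac1{|\mathcal G|}\sum_{\sigma\in\mathcal G}\big((k(\sigma)+1)\log(k(\sigma)+1)-k(\sigma)\log k(\sigma)\big).
$$
The completely split places show that $h(N)>0$ for all $N\ne G$. If $r(G/N)>0$, then $r(G/N)=1$ and $N\subset T^1$. So condition (i) of Theorem~\ref{t1} is equivalent to $h(T^1)>1$, which is the inequality in the corollary.

If an Euler product has a character $\chi$ of finite order, and $\chi(\varpi_w)\ne1$ for an unramified place $w|v$ of degree one, then $\mu_v\{f_v\ne1\}\gg q_v^{-1}$. Such places therefore have density zero, and $\chi=1$. So condition (ii) says exactly that all invariant functions are functions of $P$. This proves the corollary.

For $L=K$ we get $h(T^1)=\log4$, and for a non-Galois cubic extension $h(T^1)=1.068\ldots$ For a Galois extension of degree $n\ge2$ we get $\log(1+1/n)+n^{-1}\log(n+1)<0.955$, and in this case $M=T^1$.

\subsection{} Unlike~\cite{LN}, we do not treat function fields. Characteristic zero is used in an essential way in Lemma~\ref{ldef} and in the treatment of unipotent groups in Section~\ref{s5}.

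\end{document}
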